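# Optimal numbers of observations for nonparametric identification of hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many consecutive observations are needed to identify a $K$-state hidden Markov model with an invertible transition probability matrix and distinct state-dependent distributions. Let $r$ be the rank and $\kappa$ the Kruskal rank of these distributions, and put $q=1+\lceil (K-r)/(\kappa-1)\rceil$. Then $2q+1$ observations suffice if the initial distribution is positive, and $K+q$ suffice whenever every state can be reached. Neither ergodicity nor stationarity is required. Both numbers are at most $2K-1$, and both are optimal for every possible triple $(K,r,\kappa)$. We extend identification to singular transition probability matrices: for rank $K-d$, with rows and columns in general position, the condition $\kappa\ge 2d+2$ suffices and cannot be weakened. Finally, in the invertible case the parameters are shown to depend in a Lipschitz way on the distribution of the observations.

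## 1. Introduction

Let $(X_t)_{t\ge1}$ be an unobserved homogeneous Markov chain on $\{1,\dots,K\}$, $K\ge2$, with initial distribution $\lambda$, a row vector, and transition probability matrix $\Gamma$. In a hidden Markov model the observations $Y_1,Y_2,\dots$ are conditionally independent given the chain, and $Y_t$ has conditional distribution $F_k$ when $X_t=k$. The state-dependent distributions $F_1,\dots,F_K$ are arbitrary probability measures on a measurable space. We write $\theta=(\lambda,\Gamma,F_1,\dots,F_K)$.

Gassiat et al. (2016), building on Allman et al. (2009), showed that three observations identify a stationary model if $\Gamma$ has full rank and the $F_k$ are linearly independent. Alexandrovich et al. (2016) required only that the $F_k$ be distinct. For ergodic $\Gamma$ of full rank they obtained identification from $2K+1$ observations in the stationary case, and from $(2K+1)(K^2-2K+2)+1$ observations in general. These bounds remain in use; see Vinayagasothy et al. (2026).

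Our first main result replaces them by the exact worst-case numbers, as functions of $K$ and of the rank and Kruskal rank of the $F_k$. It also removes ergodicity, which Alexandrovich et al. (2016) suggested might be possible. Our second main result replaces full rank of $\Gamma$ by a weaker deterministic condition, with an exact threshold. Our third is an inverse inequality for linearly dependent densities, the step left open by De Castro et al. (2016) in their discussion of estimation rates.

We now relate these results to earlier work. By a classical theorem, two models with at most $K$ states that agree on $2K-1$ observations agree altogether (Paz, 1971). Combined with the result of Alexandrovich et al. (2016), this already gives the bound $2K-1$ for ergodic chains, and we do not claim that number as new. For generic parameters fewer observations are enough (Allman et al., 2009; Huang et al., 2016; Sharan et al., 2017), and Huang et al. also treat generic transition matrices of low rank. Bhaskara et al. (2014) obtain robust identification from a number of observations of order $K/\kappa$ when the Kruskal rank $\kappa$ is proportional to $K$. For mixtures of identically distributed samples, which correspond to $\Gamma=I$, the optimal numbers are due to Vandermeulen and Scott (2019) and Vandermeulen and Saitenmacher (2022). Hidden Markov models turn out to need more observations than such mixtures, so our lower bounds require a different construction. Tune et al. (2013) state an identifiability criterion in terms of Kruskal ranks. It holds for every invertible $\Gamma$, even if all $F_k$ coincide, so it does not give identification in the sense considered here.

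The upper bounds use the splitting into past, present and future of Allman et al. (2009), the forward and backward subspaces of automata theory (Paz, 1971; Ito et al., 1992), and the extension of Kruskal's (1977) theorem by Lovitz and Petrov (2023). All proofs are in the Appendix.

## 2. Nonparametric identification

We say that $\theta$ is *identified from $n$ observations* if every parameter with at most $K$ states that gives the same distribution of $(Y_1,\dots,Y_n)$ has exactly $K$ states and equals $\theta$ up to label swapping. No other restriction is placed on the competing parameter.

Let $r$ be the dimension of the span of $F_1,\dots,F_K$. Let $\kappa$ be their Kruskal rank, the largest integer such that any $\kappa$ of them are linearly independent.

**Assumption 1.** Every state can be reached: for each $k$ there is a $j\ge0$ with $(\lambda\Gamma^j)_k>0$.

**Assumption 2.** The matrix $\Gamma$ is invertible, and $F_1,\dots,F_K$ are distinct.

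Assumption 1 is plainly necessary. It allows periodic chains, transient states and several closed classes. The $F_k$ are distinct exactly when $\kappa\ge2$, so the possible triples $(K,r,\kappa)$ are those with $2\le\kappa\le r<K$ or $2\le\kappa=r=K$. Put
$$
q=1+\Big\lceil\frac{K-r}{\kappa-1}\Big\rceil ,\qquad\text{so that}\quad 1\le q\le K-1 .
$$

**Theorem 1.** *Under Assumptions 1 and 2, $\theta$ is identified from $K+q$ observations. If $\lambda$ has only positive entries, in particular if the chain is stationary, then $\theta$ is identified from $2q+1$ observations.*

Neither number can be lowered, even if both models are required to be ergodic and to satisfy all the assumptions.

**Theorem 2.** *Let $(K,r,\kappa)$ be any possible triple. In each of the following cases there are two $K$-state models with the stated properties that are not equal up to label swapping. Both satisfy Assumptions 1 and 2, and both have rank $r$ and Kruskal rank $\kappa$.*

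*(a) Both are stationary, both transition probability matrices have only positive entries, and the distributions of $(Y_1,\dots,Y_{2q})$ agree.*

*(b) Both are ergodic, they have the same initial and state-dependent distributions, and the distributions of $(Y_1,\dots,Y_{K+q-1})$ agree.*

**Example 1.** If only $r$ is specified, the worst case is $\kappa=2$, or $\kappa=K$ when $r=K$. The optimal numbers are then $2(K-r)+3$ for stationary chains and $2K-r+1$ in general. For $K=5$ and $r=4$ they are $5$ and $7$, where the bounds of Alexandrovich et al. (2016) are $11$ and $188$. If $r=\kappa=K-1$ and $K\ge5$, three observations identify a mixture (Vandermeulen and Saitenmacher, 2022), but a stationary hidden Markov model may need five.

For an individual model with positive transition probabilities, the required number can be found to within one. For a bounded measurable function $h$ put
$$
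F_k(h)=\int h\,dF_k,\qquad D_h=\operatorname{diag}\{F_1(h),\dots,F_K(h)\},\qquad M_h=D_h\Gamma .
$$
A *word* $w=h_1\cdots h_n$ is a finite sequence of such functions, of length $|w|=n$. Put $M_w=M_{h_1}\cdots M_{h_n}$, with $M_\emptyset=I$ for the empty word. Writing $\mathbf 1$ for the column vector of ones, we have
$$
\varphi(w):=E\{h_1(Y_1)\cdots h_n(Y_n)\}=\lambda M_w\mathbf 1 . \tag{1}
$$
Define the forward and backward spaces
$$
Z_s=\operatorname{span}\{\lambda M_w:|w|\le s\},\qquad V_t=\operatorname{span}\{M_w\mathbf 1:|w|\le t\}.
$$

**Theorem 3.** *Suppose that Assumption 2 holds and that $\Gamma$ has only positive entries. Let $s$ and $t$ be the smallest integers with $\dim Z_s=\dim V_t=K$. Then the smallest number of observations from which $\theta$ is identified is $s+t$ or $s+t+1$.*

The same argument gives a converse to the theorem of Gassiat et al. (2016).

**Corollary 4.** *Let $\lambda$ and $\Gamma$ have only positive entries, and let $\Gamma$ be invertible. Then $\theta$ is identified from three observations if and only if $F_1,\dots,F_K$ are linearly independent.*

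We next allow $\Gamma$ to be singular. Let $d=K-\operatorname{rank}\Gamma$. For a set $A$ of states, let $\Gamma_{A\cdot}$ and $\Gamma_{\cdot A}$ consist of the rows and the columns indexed by $A$.

**Assumption 3.** We have $\kappa\ge d+2$, and every set $A$ of at least two states satisfies
$$
\operatorname{rank}\Gamma_{A\cdot}+\operatorname{rank}\Gamma_{\cdot A}+\dim\operatorname{span}\{F_k:k\in A\}\ \ge\ 2|A|+2 . \tag{2}
$$

For $d=0$ this is Assumption 2, so the next result contains Theorem 1.

**Theorem 5.** *Under Assumptions 1 and 3, the conclusions of Theorem 1 hold with $q$ replaced by*
$$
q_d=1+\Big\lceil\frac{K-r}{\kappa-d-1}\Big\rceil .
$$
*In particular, $\theta$ is identified from $2K-1$ observations.*

Let $\kappa_1$ and $\kappa_2$ be the Kruskal ranks of the rows and of the columns of $\Gamma$. Assumption 3 follows from the single inequality
$$
\kappa+\kappa_1+\kappa_2\ge2K+2 .
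$$
Indeed, $\kappa_1,\kappa_2\le K-d$ gives $\kappa\ge2d+2$. Moreover, each of the three Kruskal ranks is at least $2$ and any two sum to at least $K+2$. Their minima with $|A|$ therefore sum to at least $2|A|+2$, which gives (2).

Say that $\Gamma$ is in *general position* if $\kappa_1=\kappa_2=K-d$. For such matrices $\kappa\ge2d+2$ is thus sufficient.

**Example 2.** Let $K\ge4$ be even. Let the chain move on a cycle, staying put or advancing one step with probability $1/2$ each. The left and right kernels of $\Gamma$ are both spanned by $(1,-1,\dots,1,-1)$, so $d=1$ and $\Gamma$ is in general position. The model is identified as soon as any four of the $F_k$ are linearly independent.

The threshold $2d+2$ is exact. The construction is related to the one by which Derksen (2013) showed that Kruskal's inequality is sharp.

**Theorem 6.** *Let $1\le d\le K-1$ and $2\le\kappa\le\min(K,2d+1)$. There are two stationary $K$-state models that give the same distribution of the whole process $(Y_t)$ but have no state-dependent distribution in common. In both, the state-dependent distributions have Kruskal rank $\kappa$, and the transition probability matrix has positive entries, has rank $K-d$ and is in general position.*

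If nothing beyond distinctness is known about the $F_k$, then invertibility is needed for every positive matrix $\Gamma$, and not just in particular examples. Part (a) below is essentially known (Ito et al., 1992; Weiss and Nadler, 2015).

**Proposition 7.** *Let $\lambda$ and $\Gamma$ have only positive entries. Then $\theta$ is not identified from any number of observations if (a) two of the $F_k$ coincide, or (b) $\Gamma$ is singular and the $F_k$ are distinct Bernoulli distributions with parameters in $(0,1)$.*

Finally, given two models with the same distribution, we may apply Theorem 5 to the one with more states. This identifies the order.

**Corollary 8.** *Among all models with at most $K$ states that satisfy Assumptions 1 and 3, the distribution of $(Y_1,\dots,Y_{2K-1})$ determines the number of states and, up to label swapping, the parameters.*

## 3. Stability and nonparametric estimation

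De Castro et al. (2016) asked whether a rate for estimating the joint density of consecutive observations can be transferred to state-dependent densities that are distinct but linearly dependent. For linearly independent densities, inequalities that permit such a transfer were given by them in $L^2$ and by Moss and Rousseau (2022) in $L^1$. The next theorem does not need linear independence.

Given two $K$-state parameters $\theta$ and $\tilde\theta$, let $\nu$ be a probability measure dominating all their state-dependent distributions. Denote the densities by $f_k$ and $\tilde f_k$, and the densities of $(Y_1,\dots,Y_n)$ by $g_n$ and $\tilde g_n$. The norms $\|\cdot\|_p$ refer to $\nu$ and $\nu^{\otimes n}$.

**Theorem 9.** *Let $\theta$ satisfy Assumptions 1 and 2. Let $n\ge K+q$, or $n\ge2q+1$ if $\lambda$ has only positive entries. There are constants $c,C>0$, depending only on $\theta$, such that every $K$-state parameter $\tilde\theta$ with $\|\tilde g_n-g_n\|_1\le c$ satisfies, after relabelling,*
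$$
\|\tilde\lambda-\lambda\|+\|\tilde\Gamma-\Gamma\|\le C\|\tilde g_n-g_n\|_1,
\qquad
\max_k\|\tilde f_k-f_k\|_p\le C\max_k\|f_k\|_p\,\|\tilde g_n-g_n\|_p .
$$
*The second inequality holds for all $1\le p\le\infty$ with $\max_k\|f_k\|_p<\infty$.*

Thus, if the $f_k$ lie in $L^p$, any $K$-state estimator whose joint density converges in probability in $L^p$ at a given rate estimates every $f_k$ at that rate. This answers the question of transfer.

## 4. Discussion

For invertible transition probability matrices, Theorems 1 and 2 settle the worst-case number of observations for all $K$, $r$ and $\kappa$, both for stationary chains and for arbitrary initial distributions. Stationarity saves $K-q-1$ observations, and so saves none when $r=2$.

For singular matrices our results are less complete. The threshold $\kappa\ge2d+2$ is exact over the class of matrices in general position. We have not shown that the numbers of observations in Theorem 5 are optimal when $d\ge1$, and we do not claim that Assumption 3 is necessary for an individual model. Zubia and Jansen (2026) show that deciding identifiability within parameterized families is computationally hard, which suggests that a simple exact criterion may not exist.

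## Appendix. Proofs

### A.1. Notation

Let $e_1,\dots,e_K$ be the unit column vectors and put
$$
W=\{(F_1(h),\dots,F_K(h))^\top: h\text{ bounded and measurable}\}.
$$
This space contains $\mathbf 1$ and has dimension $r$. Any $\kappa$ coordinates of a vector in $W$ can be prescribed arbitrarily.

For a space $U$ of column or row vectors, let $W\circ U$ be the span of the coordinatewise products of elements of $W$ and $U$. Put $R_0=Z_0=\mathbb R\lambda$. The definitions give
$$
V_0=\mathbb R\mathbf 1,\qquad V_j=W\circ\Gamma V_{j-1},\qquad Z_j=\mathbb R\lambda+R_j\Gamma,\quad\text{where } R_j=W\circ Z_{j-1}\qquad(j\ge1). \tag{3}
$$
All three sequences of spaces are increasing. A tilde marks quantities belonging to a second parameter $\tilde\theta$. By (1), the distributions of $n$ observations agree exactly when $\varphi(w)=\tilde\varphi(w)$ for all $|w|\le n$. It is enough to check this for $|w|=n$. Lemmas 10–13 are proved in Section A.5.

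### A.2. Proofs of the identification results

We use Theorem 2 of Lovitz and Petrov (2023), for three factors:

> Let $x_k\otimes y_k\otimes z_k$ $(k=1,\dots,K)$ be nonzero product tensors. Suppose that for each index set $A$ with $|A|\ge2$, the dimensions of the spans of $\{x_k\}_{k\in A}$, $\{y_k\}_{k\in A}$ and $\{z_k\}_{k\in A}$ sum to at least $2|A|+2$. Then any representation of $\sum_k x_k\otimes y_k\otimes z_k$ as a sum of at most $K$ nonzero product tensors consists of these same $K$ terms, up to order.

**Proof of Theorems 1 and 5.** Put $\delta=\kappa-d-1\ge1$, so that $r+(q_d-1)\delta\ge K$. Let $\operatorname{row}(\Gamma)$ be the row space of $\Gamma$.

*Step 1: $V_{q_d}=\mathbb R^K$.* We have $V_1=W$. The space $\Gamma V_j$ contains $\mathbf 1$ and has dimension at least $\dim V_j-d$. By (3) and Lemma 10,
$$
\dim V_{j+1}\ge\min(K,\dim V_j+\delta).
$$
The claim follows.

*Step 2: if $\lambda$ is positive, then $Z_{q_d}\supset\operatorname{row}(\Gamma)$.* Here $\dim R_1=r$. The space $Z_j$ contains $\lambda$ and has dimension at least $\dim R_j-d$. Lemma 10 gives $\dim R_{j+1}\ge\min(K,\dim R_j+\delta)$. Hence $R_{q_d}=\mathbb R^K$, and the claim follows from (3).

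*Step 3: under Assumption 1, $Z_{K-1}\supset\operatorname{row}(\Gamma)$.* By (3), the sequence $Z_j$ is constant as soon as two consecutive terms agree. Since $\dim Z_0=1$, the space $Z=Z_{K-1}$ contains all $Z_j$. In particular $(W\circ Z)\Gamma\subset Z$.

Taking words of constant functions shows that $Z$ contains every $\lambda\Gamma^j$. By Assumption 1 it therefore contains a positive vector. If $W\circ Z\neq\mathbb R^K$, Lemma 10 would give
$$
\dim Z\ge\dim\{(W\circ Z)\Gamma\}\ge\dim Z+\kappa-1-d>\dim Z .
$$
Hence $W\circ Z=\mathbb R^K$ and $Z\supset\operatorname{row}(\Gamma)$.

*Step 4: if $Z_s\supset\operatorname{row}(\Gamma)$ and $V_t=\mathbb R^K$, then $\theta$ is identified from $s+t+1$ observations.* For words $u,v$ with $|u|\le s$ and $|v|\le t$, put
$$
\alpha_k(u)=(\lambda M_u)_k,\qquad\beta_k(v)=(\Gamma M_v\mathbf 1)_k .
$$
By (1),
$$
\varphi(uhv)=\sum_{k=1}^K\alpha_k(u)\,F_k(h)\,\beta_k(v).
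$$
For a set $A$ of states, the span of $\{\alpha_k\}_{k\in A}$ has the same dimension as the restriction of $Z_s$ to the coordinates in $A$. This is at least $\operatorname{rank}\Gamma_{\cdot A}$. Likewise the span of $\{\beta_k\}_{k\in A}$ has dimension $\operatorname{rank}\Gamma_{A\cdot}$. By (2), the tensors $\alpha_k\otimes F_k\otimes\beta_k$ satisfy the condition of Lovitz and Petrov. They are nonzero, by (2) for $|A|=2$.

Let $\tilde\theta$ have at most $K$ states and give the same distribution of $s+t+1$ observations. Then $\sum_k\tilde\alpha_k\otimes\tilde F_k\otimes\tilde\beta_k$ is the same tensor. So $\tilde\theta$ has $K$ states and, after relabelling,
$$
\tilde\alpha_k\otimes\tilde F_k\otimes\tilde\beta_k=\alpha_k\otimes F_k\otimes\beta_k\qquad(k=1,\dots,K).
$$
Since $F_k(1)=\tilde F_k(1)=1$ and $\beta_k(\emptyset)=\tilde\beta_k(\emptyset)=1$, the three factors agree individually. Thus $\tilde F_k=F_k$, and $u=\emptyset$ gives $\tilde\lambda=\lambda$.

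It remains to recover $\Gamma$. We know that $\tilde\Gamma\tilde M_v\mathbf 1=\Gamma M_v\mathbf 1$ for $|v|\le t$. Multiplying by $D_h=\tilde D_h$ gives $\tilde M_{hv}\mathbf 1=M_{hv}\mathbf 1$. Hence $\tilde M_v\mathbf 1=M_v\mathbf 1$ for all $|v|\le t$, the empty word being trivial. So $\tilde\Gamma$ and $\Gamma$ agree on $V_t=\mathbb R^K$.

The theorems follow from Step 4 with $t=q_d$, and with $s=q_d$ or $s=K-1$. ∎

**Proof of Theorem 3 and Corollary 4.** Positivity of $\Gamma$ implies Assumption 1. By Steps 1 and 3 above, $s$ and $t$ are finite, and by Step 4, $s+t+1$ observations suffice.

Since $K\ge2$, we have $s,t\ge1$. The space $V_{t-1}$ is proper. So is $R_{s-1}$: this is clear for $s=1$, and for $s\ge2$ it follows from $R_{s-1}\Gamma\subset Z_{s-1}$ and invertibility of $\Gamma$. Choose nonzero vectors $a,b$ with $R_{s-1}a=0$ and $b^\top V_{t-1}=0$. By Lemma 11, the matrices $\Gamma+\eta ab^\top$ with $|\eta|$ small all give the same distribution of $s+t-1$ observations. Only finitely many of them arise from label swapping. This proves Theorem 3.

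For the corollary, $r=K$ gives $q=1$, and Theorem 1 applies. If $r<K$, then $R_1$ and $V_1$ are proper, and the same use of Lemma 11 shows that three observations do not suffice. ∎

### A.3. Proofs of the lower bounds

**Proof of Theorem 2.** Put $\ell=r-\kappa$ and $m=K-\ell\ge\kappa$. The definition of $q$ gives
$$
(q-1)(\kappa-1)\le K-r+\kappa-2=m-2 . \tag{4}
$$
For $k\le\ell$, let $F_k$ be the point mass at $-k$. For $i=1,\dots,m$, let $F_{\ell+i}$ be binomial with $\kappa-1$ trials and success probability $i/(m+1)$.

Let $\mathcal P_j$ be the space of vectors $x\in\mathbb R^K$ such that, for $k>\ell$, $x_k$ is a polynomial in $k$ of degree at most $j$. Then $W=\mathcal P_{\kappa-1}$. So the $F_k$ have rank $\ell+\kappa=r$, and any $\kappa$ of them are linearly independent. If $r<K$, then $m>\kappa$ and any $\kappa+1$ of the binomial distributions are dependent. The Kruskal rank is therefore exactly $\kappa$.

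*Part (a), Step 1: a chain for which the last two states are hard to tell apart.* Put $a_0=0$, and $a_j=\ell+j(\kappa-1)$ for $1\le j\le q-1$. By (4), $a_j\le K-2$. Define two increasing sequences of subspaces, for $0\le j\le q-1$:

- $U_j$ consists of the vectors that are constant on $\{k:k>a_j\}$.
- $N_0=\mathbb R\mathbf 1$, and for $j\ge1$, $N_j$ consists of the vectors that agree on $\{k:k>a_j-\kappa+1\}$ with a polynomial in $k$ of degree at most $\kappa-1$.

Then $\dim U_j=\dim N_j=a_j+1$, and
$$
W\circ U_{j-1}\subset N_j\qquad(1\le j\le q-1). \tag{5}
$$

We claim that $N_j\cap U_j^\perp=\{0\}$. This is clear for $j=0$. For $j\ge1$, a vector in $U_j^\perp$ vanishes for $k\le a_j$, and its remaining entries sum to zero. If it also lies in $N_j$, its polynomial vanishes at the $\kappa-1$ points $a_j-\kappa+2,\dots,a_j$. The polynomial is then either zero or of one strict sign beyond $a_j$. The zero sum excludes the second possibility, which proves the claim.

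Thus $\mathbb R^K=N_j\oplus U_j^\perp$. Lemma 13 provides a symmetric invertible transition probability matrix $\Gamma$ with positive entries and $\Gamma N_j\subset U_j$ for all $j\le q-1$. Take the stationary distribution $\lambda=K^{-1}\mathbf 1^\top$. By (3), (5) and induction, $V_j\subset N_j$. Hence $\Gamma V_{q-1}\subset U_{q-1}$.

The vector $b=e_{K-1}-e_K$ is orthogonal to $U_{q-1}$. By symmetry of $\Gamma$ we also have $(\lambda M_w)^\top=K^{-1}\Gamma M_{\bar w}\mathbf 1$, where $\bar w$ is the reversed word. Therefore
$$
b^\top\Gamma M_w\mathbf 1=0,\qquad\lambda M_wb=0\qquad(|w|\le q-1). \tag{6}
$$

*Part (a), Step 2: the second model.* Let $\Delta=F_{K-1}-F_K$ and $\bar F=(F_{K-1}+F_K)/2$. For small $\eta>0$ put
$$
\hat D_h=D_h+\eta\,\Delta(h)\,bb^\top,\qquad\hat M_h=\hat D_h\Gamma ,
$$
and extend $\hat M$ multiplicatively to words. By (6) and induction on the length,
$$
\lambda\hat M_u=\lambda M_u,\qquad\hat M_v\mathbf 1=M_v\mathbf 1\qquad(|u|,|v|\le q).
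$$
Hence $\lambda\hat M_w\mathbf 1=\varphi(w)$ for all $|w|\le2q$.

The matrix $\hat D_h$ differs from $D_h$ only in its last $2\times2$ diagonal block, which equals
$$
\bar F(h)\,I+\Delta(h)\begin{pmatrix}1/2+\eta&-\eta\\-\eta&-1/2+\eta\end{pmatrix}.
$$
The displayed symmetric matrix has eigenvalues $\mu_\pm=\eta\pm(1/4+\eta^2)^{1/2}$. Set
$$
\tilde F_{K-1}=\bar F+\mu_+\Delta,\qquad\tilde F_K=\bar F+\mu_-\Delta,\qquad\tilde F_k=F_k\quad(k\le K-2).
$$
These are probability measures for small $\eta$, because $F_{K-1}$ and $F_K$ are positive on the same finite set. Moreover $\hat D_h=O\tilde D_hO^\top$, with an orthogonal matrix $O$ that does not depend on $h$ and tends to $I$ as $\eta\to0$.

Lemma 12 now gives a stationary model $\tilde\theta$, with a positive invertible transition probability matrix, such that $\tilde\varphi(w)=\varphi(w)$ for $|w|\le2q$. The $\tilde F_k$ have the same span as the $F_k$. By continuity, any $\kappa$ of them are independent for small $\eta$. The last $m$ are still supported on $\kappa$ points, so the Kruskal rank is again $\kappa$. Finally, $\tilde F_{K-1}$ is close but not equal to $F_{K-1}$, so it is none of the $F_k$.

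*Part (b).* Identify the last $m$ states, in order, with $0,\dots,L$, where $L=m-1\ge1$. On these states define two transition probability matrices:

- $T_1$ moves from $i$ to a binomial variable with $i$ trials and success probability $1/2$.
- $T_2$ moves from $i$ to $i+1$ with probability $(L-i)/(2L)$, and otherwise stays at $i$.

Both are triangular with positive diagonal, hence invertible. Neither raises the degree of a polynomial. Indeed, $T_1$ multiplies the falling factorial of degree $j$ by $2^{-j}$, while
$$
(T_2x)(i)=x(i)+\frac{L-i}{2L}\{x(i+1)-x(i)\}.
$$
The product $T=T_1T_2$ has $T_{ij}>0$ exactly when $j\le i+1$.

If $\ell=0$, let $\Gamma=T$. If $\ell\ge1$, let the chain move from $k$ to $k+1$ for $k\le\ell$. From each of the last $m$ states, let it move to state $1$ with probability $1/2$, and according to $T$ otherwise. In both cases $\Gamma$ is irreducible with $\Gamma_{KK}>0$, hence ergodic, and $\Gamma\mathcal P_j\subset\mathcal P_j$.

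The matrix $\Gamma$ is also invertible. For $\ell\ge1$, the equation $\Gamma x=0$ gives $x_2=\dots=x_{\ell+1}=0$. By invertibility of $T$ it also gives $x_{\ell+1}=\dots=x_K=-x_1$. Hence $x=0$.

Take $\lambda=e_1^\top$. The label of the state increases by at most one per step, so $R_{K-1}e_K=0$. By (3) and (4),
$$
V_{q-1}\subset\mathcal P_{(q-1)(\kappa-1)}\subset\mathcal P_{L-1}.
$$
Let $b$ vanish on the first $\ell$ coordinates and have entries $(-1)^i\binom Li$, $i=0,\dots,L$, on the others. As a difference operator of order $L$, it is orthogonal to $\mathcal P_{L-1}$.

The last $m$ entries of row $K$ of $\Gamma$ are positive. So for small $\eta\ne0$, the matrix $\tilde\Gamma=\Gamma+\eta e_Kb^\top$ is invertible and has the same pattern of positive entries as $\Gamma$. By Lemma 11 it gives the same distribution of $(K-1)+(q-1)+1=K+q-1$ observations. The two models have the same distinct $F_k$ and different transition probability matrices, so they are not related by label swapping. ∎

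**Proof of Theorem 6.** Put $\xi_i=(i+1)/(2K+1)$ for $i=0,\dots,2K-1$. Let $\pi$ put mass $2^{2-2K}\binom{2K-1}{i}$ on $\xi_i$ for even $i$, and let $\tilde\pi$ do the same for odd $i$. These are probability measures with disjoint supports of $K$ points each. Differences of order $2K-1$ annihilate polynomials of degree at most $2K-2$, so $\pi$ and $\tilde\pi$ have the same moments up to that degree.

Let $\rho=K-d$. The two measures then have the same orthonormal polynomials $\psi_0=1,\psi_1,\dots,\psi_{\rho-1}$. Choose $\epsilon>0$ so small that
$$
\gamma(\xi,\xi')=1+\epsilon\sum_{j=1}^{\rho-1}\psi_j(\xi)\psi_j(\xi')
$$
is positive on $[0,1]^2$.

The first model has the support of $\pi$ as state space, initial distribution $\pi$, and transition probabilities $\gamma(\xi,\xi')\pi(\{\xi'\})$. In state $\xi$, the observation is binomial with $\kappa-1$ trials and success probability $\xi$. The second model is defined in the same way from $\tilde\pi$.

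Both chains are stationary by orthonormality, and both families of binomial distributions have Kruskal rank $\kappa$. The first transition probability matrix is
$$
\Psi\operatorname{diag}(1,\epsilon,\dots,\epsilon)\,\Psi^\top\operatorname{diag}(\pi),
$$
where $\Psi=\{\psi_j(\xi)\}$ is a $K\times\rho$ matrix any $\rho$ rows of which are independent. So it has rank $\rho$ and is in general position. The same holds for the second.

The probability of any sequence of $n$ observations is the integral of one and the same polynomial, against $\pi^{\otimes n}$ or against $\tilde\pi^{\otimes n}$. Its degree in each variable is at most
$$
\kappa-1+2(\rho-1)\le2K-2 .
$$
The two integrals therefore agree. ∎

**Proof of Proposition 7.** (a) Suppose that $F_1=F_2$. The matrix $S=I+\eta e_1(e_1-e_2)^\top$ commutes with every $D_h$ and satisfies $S\mathbf 1=\mathbf 1$. By Lemma 12, the parameters $(\lambda S,S^{-1}\Gamma S,F_1,\dots,F_K)$ with $|\eta|$ small all give the same process. Their initial distributions are all different, since $\lambda_1>0$. Only finitely many of them arise from label swapping.

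(b) Let $J$ be the diagonal matrix of the Bernoulli parameters, and choose $b\ne0$ with $b^\top\Gamma=0$. Put
$$
\hat D_h=h(0)I+\{h(1)-h(0)\}(J+\eta bb^\top),
$$
so that $\hat D_h\Gamma=D_h\Gamma$. Since $J$ has simple eigenvalues in $(0,1)$, for small $\eta>0$ we have $J+\eta bb^\top=O\tilde JO^\top$. Here $O$ is orthogonal and close to $I$, and $\tilde J$ is diagonal with entries in $(0,1)$. Lemma 12 gives a model with Bernoulli parameters $\tilde J$ and the same observed process. The traces of $\tilde J$ and $J$ differ, so this is not a relabelling. ∎

### A.4. Proof of the stability result

**Proof of Theorem 9.** We use simultaneous diagonalization, as in spectral methods for hidden Markov models (Mossel and Roch, 2006).

By Steps 1–3 in the proof of Theorem 1, there are $s,t$ with $s+t+1\le n$ and $\dim Z_s=\dim V_t=K$. Fix words $u_1,\dots,u_K$ of length at most $s$ such that the matrix $P$ with rows $\lambda M_{u_i}$ is invertible. Fix words $v_1,\dots,v_K$ of length at most $t$ such that the matrix $Q$ with columns $M_{v_j}\mathbf 1$ is invertible. Define $\tilde P$ and $\tilde Q$ by the same words. By (1),
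$$
H_h:=\{\varphi(u_ihv_j)\}_{ij}=PD_h\Gamma Q,\qquad PQ=\{\varphi(u_iv_j)\}_{ij},\qquad P\mathbf 1=\{\varphi(u_i)\}_i,\qquad\lambda Q=\{\varphi(v_j)\}_j ,
$$
and likewise for $\tilde\theta$.

The space $W$ is contained in none of the hyperplanes $\{x:x_j=x_k\}$, $j\neq k$, and hence not in their union. So we may fix a function $h_0$ for which $D_{h_0}$ has distinct diagonal entries.

Let $\varepsilon=\|\tilde g_n-g_n\|_1$ be small. All implied constants below depend only on $\theta$. The entries of $H_1$, $H_{h_0}$, $PQ$, $P\mathbf 1$ and $\lambda Q$ are expectations of finitely many fixed bounded functions of $(Y_1,\dots,Y_n)$. They therefore change by $O(\varepsilon)$ when $\theta$ is replaced by $\tilde\theta$. In particular $\tilde H_1=\tilde P\tilde\Gamma\tilde Q$ is invertible, hence so are its three factors, and
$$
\tilde P\tilde D_{h_0}\tilde P^{-1}=\tilde H_{h_0}\tilde H_1^{-1}=PD_{h_0}P^{-1}+O(\varepsilon).
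$$

Near a matrix with simple eigenvalues, the eigenvalues and spectral projections are smooth functions of the entries. After relabelling $\tilde\theta$ we thus have
$$
\tilde Pe_ke_k^\top\tilde P^{-1}=Pe_ke_k^\top P^{-1}+O(\varepsilon)\qquad(k=1,\dots,K).
$$
Applying this to $\tilde P\mathbf 1=P\mathbf 1+O(\varepsilon)$ gives $\tilde P=P+O(\varepsilon)$. It follows in turn that
$$
\tilde Q=\tilde P^{-1}(\tilde P\tilde Q),\qquad\tilde\Gamma=\tilde P^{-1}\tilde H_1\tilde Q^{-1},\qquad\tilde\lambda=(\tilde\lambda\tilde Q)\tilde Q^{-1}
$$
are within $O(\varepsilon)$ of $Q$, $\Gamma$ and $\lambda$. This is the first inequality.

For every bounded $h$ we have $\tilde D_h=\tilde P^{-1}\tilde H_h(\tilde\Gamma\tilde Q)^{-1}$, and likewise without tildes. Hence, uniformly in $h$,
$$
\|\tilde D_h-D_h\|=O\big(\|\tilde H_h-H_h\|+\varepsilon\|H_h\|\big).
$$
Let $p'$ be the exponent conjugate to $p$. As $\nu$ is a probability measure, Hölder's inequality gives $\varepsilon\le\|\tilde g_n-g_n\|_p$ and
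$$
\|\tilde H_h-H_h\|=O\big(\|\tilde g_n-g_n\|_p\,\|h\|_{p'}\big),\qquad\|H_h\|=O\big(\max_k\|f_k\|_p\,\|h\|_{p'}\big).
$$
Take the supremum over bounded $h$ with $\|h\|_{p'}\le1$. Since $\|f_k\|_p\ge1$, the second inequality follows. ∎

### A.5. Technical lemmas

The first lemma is a known bound for products of linear codes (Randriambololona, 2015). It is related to the inequality for Kruskal ranks of Sidiropoulos and Bro (2000).

**Lemma 10.** *If a subspace $U$ of $\mathbb R^K$ contains a vector $z$ without zero entries, then*
$$
\dim(W\circ U)\ge\min(K,\dim U+\kappa-1).
$$

*Proof.* Choose a set $A$ of $\dim U$ coordinates such that restriction to $A$ maps $U$ onto $\mathbb R^A$. Choose a disjoint set $B$ of $\min(\kappa-1,K-|A|)$ coordinates.

For $k\in A$, take $x\in W$ equal to $1$ at $k$ and to $0$ on $B$, and take $y\in U$ whose restriction to $A$ is the $k$th unit vector. The product of $x$ and $y$ restricts to the $k$th unit vector on $A\cup B$. Also, the products of $z$ with elements of $W$ take arbitrary values on $B$. Hence restriction maps $W\circ U$ onto $\mathbb R^{A\cup B}$. ∎

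**Lemma 11.** *Let $i,j\ge0$, and let $a,b$ satisfy $R_ia=0$ and $b^\top V_j=0$. If $\tilde\Gamma=\Gamma+\eta ab^\top$ has nonnegative entries, then it is a transition probability matrix. Replacing $\Gamma$ by $\tilde\Gamma$ leaves the distribution of $i+j+1$ observations unchanged.*

*Proof.* Since $\mathbf 1\in V_j$, we have $\tilde\Gamma\mathbf 1=\mathbf 1$. For $|u|<i$, the vector $\lambda M_uD_h$ lies in $R_i$, so $\lambda M_uD_h\tilde\Gamma=\lambda M_{uh}$. By induction, $\lambda\tilde M_u=\lambda M_u$ for $|u|\le i$.

For $|v|\le j$ we have $\tilde\Gamma M_v\mathbf 1=\Gamma M_v\mathbf 1$. By induction, $\tilde M_v\mathbf 1=M_v\mathbf 1$ for $|v|\le j+1$. Hence $\tilde\varphi(uv)=\varphi(uv)$ whenever $|u|\le i$ and $|v|\le j+1$. ∎

**Lemma 12.** *Let $\lambda$ and $\Gamma$ have only positive entries, and let $\tilde F_1,\dots,\tilde F_K$ be probability measures. Let $S$ be sufficiently close to $I$, with $S\mathbf 1=\mathbf 1$. Put $\hat D_h=S\tilde D_hS^{-1}$ and $\hat M_h=\hat D_h\Gamma$. Then*
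$$
\tilde\theta=(\lambda S,\,S^{-1}\Gamma S,\,\tilde F_1,\dots,\tilde F_K)
$$
*is a parameter with positive initial and transition probabilities. It is stationary if $\lambda\Gamma=\lambda$, and it satisfies $\tilde\varphi(w)=\lambda\hat M_w\mathbf 1$.*

*If $O$ is orthogonal and sufficiently close to $I$, one may take $S=O\operatorname{diag}(O^\top\mathbf 1)$, and then $\hat D_h=O\tilde D_hO^\top$.*

*Proof.* Positivity follows by continuity, and the row sums equal one because $S\mathbf 1=\mathbf 1$. Stationarity is preserved since $(\lambda S)(S^{-1}\Gamma S)=\lambda\Gamma S$. We have $\tilde M_h=S^{-1}\hat M_hS$, so (1) gives the formula for $\tilde\varphi$.

For the last claim, $S\mathbf 1=OO^\top\mathbf 1=\mathbf 1$, and diagonal matrices commute. ∎

**Lemma 13.** *Let $N_0\subset\dots\subset N_J$ and $U_0\subset\dots\subset U_J$ be subspaces of $\mathbb R^K$. Suppose that $N_0=U_0=\mathbb R\mathbf 1$ and that $\mathbb R^K=N_j\oplus U_j^\perp$ for all $j$. Then there is a symmetric invertible transition probability matrix $\Gamma$ with positive entries such that $\Gamma N_j\subset U_j$ for all $j$.*

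*Proof.* Put $N_{J+1}=\mathbb R^K$, $E_0=N_0$, and $E_j=N_j\cap U_{j-1}^\perp$ for $1\le j\le J+1$. Then $N_j=N_{j-1}\oplus E_j$, so
$$
N_j=E_0\oplus\dots\oplus E_j .
$$
For $j\le J$, the space $E_{j+1}\oplus\dots\oplus E_{J+1}$ is contained in $U_j^\perp$ and has the same dimension, so the two are equal.

Let $\Pi_0,\dots,\Pi_{J+1}$ be the projections belonging to the decomposition $\mathbb R^K=E_0\oplus\dots\oplus E_{J+1}$, and put
$$
B=\sum_i\Pi_i^\top\Pi_i .
$$
This matrix is symmetric and positive definite. For $x\in N_j$ and $y\in U_j^\perp$, every term of $y^\top Bx=\sum_i(\Pi_iy)^\top\Pi_ix$ vanishes. Hence $BN_j\subset U_j$.

In particular $B\mathbf 1$ is a multiple of $\mathbf 1$. As $\mathbf 1^\top B\mathbf 1=K$, we get $B\mathbf 1=\mathbf 1$. For small $\epsilon>0$, the matrix
$$
\Gamma=\epsilon B+(1-\epsilon)K^{-1}\mathbf 1\mathbf 1^\top
$$
is symmetric, positive definite and stochastic, with positive entries. It maps $N_j$ into $U_j$ because $\mathbf 1\in U_j$. ∎
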